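# A short self-contained construction of amenable groups with prescribed Poincaré profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Coz proved that for sufficiently slowly growing $\rho$ there is an elementary amenable group, of exponential growth and asymptotic dimension one, whose Poincaré profiles are $O(n/\rho(\log n))$ and attain this order along a subsequence. We give a short proof from first principles, using a group generated by three elementary matrices and a shift. No theorem on expanders, embeddings or profiles is assumed. The proof also removes the slow-growth hypothesis, so the bounds match throughout the range between $n/\log n$ and $n$.

## 1. Introduction

Let $Y$ be a finite graph with at least two vertices. For a real function $f$ on its vertices, let $\bar f$ be its mean, and let $|\nabla f|(y)$ be the maximum of $|f(y')-f(y'')|$ over $y',y''$ in the closed unit ball of $Y$ about $y$. For $1\le p<\infty$ and an infinite graph $G$, put
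$$
h_p(Y)=\inf_{f\text{ non-constant}}\frac{\|\nabla f\|_p}{\|f-\bar f\|_p},
\qquad
\Pi_{G,p}(n)=\sup\{|Y|\,h_p(Y): Y\subset G,\ 2\le |Y|\le n\}.
$$
Norms use counting measure, and $|Y|$ is the number of vertices. The function $\Pi_{G,p}$ is the *$L^p$-Poincaré profile* of Hume, Mackay and Tessera [HMT1]. For $p=1$ and bounded degree, it is equivalent to the separation profile of Benjamini, Schramm and Timár [BST].

### Previous results

Call $\rho:[1,\infty)\to[1,\infty)$ *admissible* if $\rho(x)$ and $x/\rho(x)$ are non-decreasing and $\rho(x)\to\infty$. For admissible $\rho$, Le Coz [LC] found a finitely generated elementary amenable group $\Delta$, of exponential growth and asymptotic dimension one, such that
$$
\Pi_{\Delta,p}(n)\le \frac{\kappa_1 n}{\rho(\log n)}\ \text{ for all } n,
\qquad
\Pi_{\Delta,p}(n)\ge \frac{4^{-p}\kappa_2\, n}{\rho(\log n)^{\gamma}}\ \text{ for infinitely many } n.
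$$
Here $\kappa_1,\kappa_2$ are universal, and the exponent is:

- $\gamma=1$ if $\rho$ is injective and $\rho^{-1}(x)/\exp(x^\alpha)$ is non-decreasing for some $\alpha>0$. This is the main theorem, [LC, Theorem 1].
- $\gamma=1/(1-\alpha)$ if $\rho$ is injective and $\rho^{-1}(x)/x^{1/\alpha}$ is non-decreasing for some $\alpha\in(0,1/2)$ [LC, Theorem 3].
- $\gamma=2$ in general [LC, Theorem 2].

At the end of this range, the lamplighter group has separation profile $n/\log n$; see [HMT2, Theorem 4.3] and [GL, §3].

To my knowledge, the original proof of Le Coz's theorem is the only one. It uses the diagonal products of Brieussel and Zheng [BZ], built from Lafforgue's expanders. Its upper bound combines word-metric estimates and cocycles from [BZ] with a theorem bounding profiles by $L^p$-compression. Its lower bound embeds distorted Cartesian powers of expanders, and then passes between spectral gaps, Cheeger constants, cuts and profiles.

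### The result

**Theorem.** *Let $\rho$ be admissible, normalised by $\rho(1)=1$. There is a four-generator elementary amenable group $\Delta$, of exponential growth and asymptotic dimension one, with a Cayley graph of degree $14$ such that for every $p\in[1,\infty)$,*
$$
\Pi_{\Delta,p}(n)\le 6000\,\frac{n}{\rho(\log n)}\qquad\text{for all } n\ge3, \tag{1}
$$
$$
\Pi_{\Delta,p}(n)\ge \frac1{800p}\,\frac{n}{\rho(\log n)}\qquad\text{for infinitely many } n. \tag{2}
$$

This contains Theorems 1, 2 and 3 of [LC]. It gives $\gamma=1$ for every admissible $\rho$, and it improves $4^{-p}$ to $1/p$.

**The normalisation.** The condition $\rho(1)=1$ is not written in [LC], but some bound on $\rho(1)$ is needed there too. A single edge gives $\Pi_{\Delta,p}(3)\ge4$, so no universal $\kappa_1$ works at $n=3$ for all the functions $M+\log x$.

Nothing is lost by normalising. For an arbitrary admissible $\rho$, apply the Theorem to $\min\{x,\rho(x)\}$, which lies between $\rho/\rho(1)$ and $\rho$. Then (2) holds for $\rho$ as stated, and (1) holds with an extra factor $\rho(1)$. That factor can be omitted whenever $\rho(\log n)\le\log n$, which under the hypothesis of [LC, Theorem 1] is true for all large $n$.

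### What is new in the proof

We replace the diagonal products by a different group, in which one family of finite subgraphs, the *boxes* $X_r$, governs both bounds. We prove three facts:

- $\rho(\log|X_r|)$ is of order $r$, by counting matrices.
- Every subgraph with at least $6|X_{3r}|$ vertices has $h_p\le24/r$, by testing a distance function.
- $h_p(X_r)\ge1/(362pr)$, by a direct spectral estimate and one sweep across the box.

The proof uses only basic facts about finite fields, Schur's lemma and Hölder's inequality.

Several of the techniques are known, although we prove everything we use. Storing infinitely many elements in one generator of an unrestricted wreath product goes back to Neumann and Neumann [NN]. Letting larger finite groups appear as a cursor travels further is the mechanism of [BZ]. Upper bounds from asymptotic dimension appear in [H] and [HMT1]. Lemma 3 is an instance of the angle method of Dymara–Januszkiewicz [DJ] and Ershov–Jaikin-Zapirain [EJ], proved here by squaring an operator as in Knabe [K]. Lemma 4 uses Matoušek's extrapolation trick [M]. The sweep is the usual lamplighter path, as in [GL, §3].

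## 2. The group and its boxes

Admissibility gives
$$
\rho(x)\le\rho(\lambda x)\le\lambda\rho(x)\qquad(\lambda,x\ge1). \tag{3}
$$
So $\rho$ is continuous, and for each integer $j\ge1$ we can choose $x_j$ with $\rho(x_j)=j$. The sequence $x_j/j=x_j/\rho(x_j)$ is non-decreasing and at least $1$. Let $d_j$ be the least of $1,2,4,8,\dots$ with $d_j\ge x_j/j$. Then
$$
x_j\le jd_j\le2x_j .
$$
Let $K_j$ be the subfield of order $5^{d_j}$ in an algebraic closure $K$ of $\mathbb F_5$. Since $d_j$ divides $d_{j+1}$, we have $K_1\subset K_2\subset\cdots$.

Let $R$ be the ring of all functions $\mathbb Z\to K$, with pointwise operations. Let $\delta_z\in R$ be the indicator of $\{z\}$. Define $\omega\in R$ by taking $\omega(z)$ to be a generator of the cyclic group $K_z^\times$ for $z\ge1$, and $\omega(z)=0$ for $z\le0$.

For $j\ne k$ and $u\in R$, let $e_{jk}(u)\in \mathrm{SL}_3(R)$ be the elementary matrix with $u$ in position $(j,k)$. Elementary matrices with the same row index or the same column index commute. With $[g,h]=ghg^{-1}h^{-1}$ and $j,k,l$ distinct,
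$$
e_{jk}(u)e_{jk}(v)=e_{jk}(u+v),\qquad [e_{jk}(u),e_{kl}(v)]=e_{jl}(uv). \tag{4}
$$

View elements $g\in\mathrm{SL}_3(R)$ as functions $\mathbb Z\to\mathrm{SL}_3(K)$. Let an infinite cyclic group $\langle t\rangle$ act by the shift $(tgt^{-1})(z)=g(z-1)$. Our group is
$$
\Delta=\langle a,b,c,t\rangle\le \mathrm{SL}_3(R)\rtimes\langle t\rangle,
\qquad a=e_{12}(\delta_0),\quad b=e_{23}(\delta_0),\quad c=e_{31}(\omega).
$$
In its Cayley graph, $g$ is joined to $gt^{\pm1}$ and to $ga^j,gb^j,gc^j$ for $1\le j\le4$. The *height* $\pi:\Delta\to\mathbb Z$ is the homomorphism with $\pi(t)=1$ that kills $a,b,c$. It changes by at most $1$ along an edge.

For an integer $r\ge1$, let $A_r=\langle t^iat^{-i}:0\le i<r\rangle$. Define $B_r$ and $C_r$ in the same way from $b$ and $c$. These are finite abelian groups of exponent $5$. Put $N_r=\langle A_r,B_r,C_r\rangle$. The *box* $X_r$ is the subgraph induced on
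$$
N_r\sqcup N_rt\sqcup\dots\sqcup N_rt^{r-1}.
$$
We call $N_rt^i$ its $i$-th *level*.

**Lemma 1.** *$\log|X_r|\le36x_r$ and $\log|X_{2r}|\ge x_r$.*

*Proof.* At each of the $r$ points $z\in[0,r)$, the generators of $N_r$ take values in $\mathrm{SL}_3(K_r)$. Outside this interval $A_r$ and $B_r$ are trivial, so the elements of $N_r$ have at most $|C_r|\le5^r$ different restrictions to $\mathbb Z\setminus[0,r)$. Hence
$$
|X_r|\le r\,5^r|K_r|^{9r}\le5^{11rd_r}\le5^{22x_r}\le e^{36x_r}.
$$

Now let $r\le z<2r$. The group $N_{2r}$ contains $e_{12}(\delta_z)$, $e_{23}(\delta_z)$ and $[c,e_{12}(\delta_z)]=e_{32}(\omega(z)\delta_z)$. By (4), for $\lambda\in K$,
$$
\big[[e_{12}(\lambda\delta_z),e_{23}(\delta_z)],\ e_{32}(\omega(z)\delta_z)\big]=e_{12}(\lambda\omega(z)\delta_z).
$$
Iterating from $\lambda=1$ shows that $N_{2r}$ contains $e_{12}(\lambda\delta_z)$ for every $\lambda\in K_z$. Taking products over the $r$ values of $z$ gives $|N_{2r}|\ge|K_r|^r=5^{rd_r}\ge e^{x_r}$. ∎

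Fix $r$, and colour $g\in\Delta$ by the parity of $\lfloor\pi(g)/r\rfloor$. An *$r$-cluster* is a class of the equivalence relation generated by "having the same colour and being at distance at most $r$".

**Lemma 2.** *Every $r$-cluster has at most $|X_{3r}|$ elements.*

*Proof.* Two vertices of the same colour at distance at most $r$ have the same value of $\lfloor\pi/r\rfloor$. So the heights in a cluster lie in one interval $[jr,(j+1)r)$. After adding connecting paths of length at most $r$, the cluster lies in a connected subgraph with heights in $[(j-1)r,(j+2)r)$.

Translate this subgraph on the left by a power of $t$, so that its heights lie in $[0,3r)$. Then translate it by an element of $\ker\pi$, so that it contains some $t^i$. It now meets $X_{3r}$. If $s$ is a power of $a$, $b$ or $c$, the identity $ht^is=h(t^ist^{-i})t^i$ shows that right multiplication by $s$ preserves each level of $X_{3r}$. Thus an edge can leave $X_{3r}$ only by leaving the heights $[0,3r)$, and the whole subgraph lies in $X_{3r}$. ∎

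The qualitative assertions of the Theorem follow.

- **Elementary amenability.** The kernel of $\pi$ is the increasing union of the finite groups $t^{-r}N_{2r}t^r$, and the quotient is $\mathbb Z$.
- **Exponential growth.** The $5^r$ elements $a^{j_0}t\,a^{j_1}t\cdots a^{j_{r-1}}t=e_{12}(\sum_i j_i\delta_i)\,t^r$, with $0\le j_i\le4$, are distinct and have length at most $2r$.
- **Asymptotic dimension one.** For each $r$, the $r$-clusters cover $\Delta$ by sets of diameter at most $r|X_{3r}|$. They come in two colours, and distinct clusters of one colour are more than $r$ apart. So the asymptotic dimension is at most one. It is not zero, since the graph is connected and unbounded.

## 3. The upper bound

Let $Y\subset\Delta$ be a subgraph with $m\ge2$ vertices. The indicator $f$ of a set of $\lfloor m/2\rfloor$ vertices satisfies $|\nabla f|\le1$ and $|f-\bar f|\ge1/3$ everywhere. So $h_p(Y)\le3$. We claim that
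$$
m\ge6|X_{3r}|\quad\Longrightarrow\quad h_p(Y)\le24/r. \tag{5}
$$

At least $m/2$ vertices of $Y$ have the same colour. By Lemma 2, the $r$-clusters divide these vertices into pieces of size at most $m/6$. Collect pieces until their union $U$ first has at least $m/6$ vertices. Then $|U|\le m/3$, so the union $V$ of the remaining pieces also has at least $m/6$ vertices. Moreover $d_\Delta(U,V)>r$.

On $Y$, put $f(y)=\min\{r,d_\Delta(y,U)\}$. Then $|\nabla f|\le2$, so $\|\nabla f\|_p\le2m^{1/p}$. Since $f=0$ on $U$ and $f=r$ on $V$, we have $|f-\bar f|\ge r/2$ throughout one of these two sets. Therefore
$$
\|f-\bar f\|_p\ge\frac r2\Big(\frac m6\Big)^{1/p}\ge\frac r{12}\,m^{1/p},
$$
which proves (5).

*Proof of (1).* Suppose $m\ge3$, and let $r\ge1$ be least with $m<6|X_{3r}|$. Then $h_p(Y)\le48/r$: use $h_p(Y)\le3$ if $r=1$, and (5) for $r-1$ otherwise. Lemma 1 and $x_{3r}\ge3$ give $\log m\le37x_{3r}$, so $\rho(\log m)\le111r$ by (3). Hence
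$$
m\,h_p(Y)\le 48\cdot111\,\frac m{\rho(\log m)}\le6000\,\frac m{\rho(\log m)}.
$$
For $m\ge3$, the function $\frac m{\rho(\log m)}=\frac m{\log m}\cdot\frac{\log m}{\rho(\log m)}$ is non-decreasing and at least $1$. Subgraphs with two vertices contribute at most $6$ to the profile. Taking the supremum over subgraphs with $m\le n$ proves (1). ∎

## 4. The lower bound

Fix $r$ and write $N=N_r$. The group $N$ acts on functions $F$ on $N$ by $(wF)(h)=F(hw)$, preserving every $\ell^p$-norm. Let $\mathbb E$ denote expectation over a random $w\in N$ chosen as follows: pick one of $A_r,B_r,C_r$ uniformly, then pick a uniform element of it.

**Lemma 3.** *Every $F:N\to\mathbb C$ satisfies $\|F-\bar F\|_2^2\le15\,\mathbb E\|F-wF\|_2^2$.*

*Proof.* Write $H_1,H_2,H_3$ for $A_r,B_r,C_r$. The operator $P_i=|H_i|^{-1}\sum_{w\in H_i}w$ on $\ell^2(N)$ is the orthogonal projection onto the $H_i$-invariant functions. Put $D_i=I-P_i$ and $\theta=1/\sqrt5$. We first show that, as self-adjoint operators,
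$$
(D_i+D_j)^2\ge(1-\theta)(D_i+D_j)\qquad(i\ne j). \tag{6}
$$

It suffices to check this on each irreducible $\langle H_i,H_j\rangle$-subspace $W$ of $\ell^2(N)$. By (4), each commutator $[g,h]$ with $g\in H_i$ and $h\in H_j$ is central in $\langle H_i,H_j\rangle$. By Schur's lemma it acts on $W$ as a scalar.

If $H_i$ and $H_j$ commute on $W$, then $D_i$ and $D_j$ are commuting projections there. Their sum has eigenvalues in $\{0,1,2\}$, and (6) holds.

Otherwise, the elements of $H_j$ that commute on $W$ with all of $H_i$ form a proper subgroup, which has index at least $5$. For any other $h\in H_j$, there are $g\in H_i$ and a scalar $\zeta\ne1$ with $ghg^{-1}=\zeta h$ on $W$. Then, on $W$,
$$
P_ihP_i=P_i\,ghg^{-1}P_i=\zeta\,P_ihP_i,
$$
so $P_ihP_i=0$. Averaging over $h\in H_j$ gives $\|P_jP_i\|^2=\|P_iP_jP_i\|\le1/5=\theta^2$ on $W$. For a unit vector $v\in W$, put $q=\langle(P_i+P_j)v,v\rangle=\|P_iv\|^2+\|P_jv\|^2$. Then
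$$
q^2\le\|P_iv+P_jv\|^2\le q+2\theta\|P_iv\|\,\|P_jv\|\le(1+\theta)q .
$$
Thus $P_i+P_j\le(1+\theta)I$ on $W$. Equivalently, $D_i+D_j\ge(1-\theta)I$ there, and (6) follows.

Now let $D=D_1+D_2+D_3$. Since $D_i^2=D_i$, summing (6) gives
$$
D^2+D=\sum_{i<j}(D_i+D_j)^2\ge2(1-\theta)D .
$$
As $D\ge0$, every non-zero eigenvalue of $D$ is at least $1-2\theta>1/10$. The kernel of $D$ consists of the constants, because the $H_i$ generate $N$. Hence
$$
\mathbb E\|F-wF\|_2^2=\tfrac23\langle DF,F\rangle\ge\tfrac1{15}\|F-\bar F\|_2^2 .\qquad∎
$$

Say that $F:N\to\mathbb R$ has *median zero* if each of the sets $\{F>0\}$ and $\{F<0\}$ has at most $|N|/2$ elements.

**Lemma 4.** *If $F$ has median zero and $1\le p<\infty$, then $\|F\|_p\le60p\,\mathbb E\|F-wF\|_p$.*

*Proof.* Applying Lemma 3 to the indicator of $U\subset N$ gives
$$
\min\{|U|,|N\setminus U|\}\le\frac{2|U|\,|N\setminus U|}{|N|}\le30\,\mathbb E\|1_U-w1_U\|_1 .
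$$
The function $\Phi=\operatorname{sgn}(F)|F|^p$ also has median zero. Take $U=\{\Phi>s\}$ and integrate over $s\in\mathbb R$. The minimum on the left is $|\{\Phi>s\}|$ for $s>0$, and $|\{\Phi\le s\}|$ for $s<0$. We obtain
$$
\|F\|_p^p=\|\Phi\|_1\le30\,\mathbb E\|\Phi-w\Phi\|_1 .
$$
This settles $p=1$. For $p>1$, the mean value theorem gives the pointwise bound
$$
|\Phi-w\Phi|\le p\,|F-wF|\,\big(|F|^{p-1}+|wF|^{p-1}\big).
$$
By Hölder's inequality, $\|\Phi-w\Phi\|_1\le2p\|F-wF\|_p\|F\|_p^{p-1}$. Substituting this above proves the lemma. ∎

**Lemma 5.** *For $1\le p<\infty$, $\ h_p(X_r)\ge1/(362pr)$.*

*Proof.* Let $f:X_r\to\mathbb R$. For $y\in X_r$, define $F_y:N\to\mathbb R$ by $F_y(h)=f(hy)$. Then $F_w=wF_1$ for $w\in N$. After subtracting a constant from $f$, we may assume that $F_1$ has median zero.

Let $\sigma_i$ be the $\ell^p$-norm of $|\nabla f|$ on the level $Nt^i$. By Hölder's inequality,
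$$
\sigma:=\sigma_0+\dots+\sigma_{r-1}\le r^{1-1/p}\|\nabla f\|_p .
$$
Suppose $y$ lies in level $i$ and $y'$ is a neighbour of $y$ in $X_r$. As $h$ runs over $N$, the vertex $hy$ runs once over level $i$, and $hy'$ is a neighbour of $hy$ in $X_r$. Hence
$$
\|F_y-F_{y'}\|_p\le\sigma_i . \tag{7}
$$

Every $w\in A_r\cup B_r\cup C_r$ can be written as
$$
w=s^{j_0}\,t\,s^{j_1}\,t\cdots t\,s^{j_{r-1}}\,t^{-(r-1)},\qquad s\in\{a,b,c\},\quad 0\le j_i\le4 .
$$
This word describes a path from $1$ to $w$ that goes up through the box and back down. At most three of its steps start in any given level. Summing (7) along the path gives $\|F_1-wF_1\|_p\le3\sigma$. So $\|F_1\|_p\le180p\,\sigma$ by Lemma 4.

Summing (7) along $1,t,\dots,t^i$ now gives $\|F_{t^i}\|_p\le\|F_1\|_p+\sigma\le181p\,\sigma$ for $0\le i<r$. Therefore
$$
\|f-\bar f\|_p\le2\|f\|_p
=2\Big(\sum_{i=0}^{r-1}\|F_{t^i}\|_p^p\Big)^{1/p}
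\le362p\,r^{1/p}\sigma
\le362pr\,\|\nabla f\|_p .\qquad∎
$$

*Proof of (2).* Let $n=|X_{2r}|$. These integers tend to infinity with $r$ and do not depend on $p$. By Lemma 1, $\rho(\log n)\ge\rho(x_r)=r$. By Lemma 5,
$$
\Pi_{\Delta,p}(n)\ge n\,h_p(X_{2r})\ge\frac n{724pr}\ge\frac1{800p}\,\frac n{\rho(\log n)} .
$$
This completes the proof of the Theorem. ∎
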